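\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\unit}{\mathbf{e}}
\DeclareMathOperator{\rk}{rk}

\title{Spanning Trees under Supermodular Degree Constraints:\\ A Proof of the Kaneko--Yoshimoto Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
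We study spanning trees with prescribed lower bounds on their degrees: given a connected graph $G$, a vertex set $X$ and a function $f\colon X\to\{2,3,\dots\}$, we seek a spanning tree in which every $x\in X$ has degree at least $f(x)$. In 2000, Kaneko and Yoshimoto conjectured that such a tree exists whenever each nonempty $S\subseteq X$ has at least $f(S)-2|S|+\omega(S)+1$ neighbors outside $X$, where $\omega(S)$ is the number of components of $G[S]$. This was known when $G[X]$ is a cograph, and in a weaker form with the independence number in place of $\omega(S)$. We prove the conjecture for all graphs. In fact, we show that every component of $G[X\setminus S]$ adjacent to $S$ may be counted as one more neighbor.

Our main tool is a theorem on spanning trees whose degree sums are bounded from below by an arbitrary integer-valued supermodular function. The same theorem extends the toughness conditions of Win and Hasanvand for trees of bounded degree to polymatroid constraints. Finally, we prove a common generalization of the sufficient conditions of Ozeki and Yamashita and of Egawa and Ozeki. This completes the classification of six natural Hall-type conditions for the problem.
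\end{abstract}

\section{Introduction}\label{sec:intro}

Every connected graph has a spanning tree, but the question becomes much harder once the degrees in the tree are restricted. Upper bounds on the degrees are by now well understood. Win~\cite{Win} found a sufficient condition in terms of toughness, which was refined by Ellingham, Nam and Voss~\cite{ENV} and by Hasanvand~\cite{Hasanvand}, and feasible bounds can be met up to an additive error of one in polynomial time~\cite{FR,SL}. We refer to the survey~\cite{OYsurvey} for many further results. This article is mainly concerned with \emph{lower} bounds.

Let $G$ be a connected graph, let $X\subseteq V(G)$ and $Y=V(G)\setminus X$, and let $f\colon X\to\{2,3,\dots\}$. We call a spanning tree $T$ of $G$ \emph{feasible} if $d_T(x)\ge f(x)$ for all $x\in X$. For a vertex set $S$, let $\Gamma(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and put $\Gamma_Y(S)=\Gamma(S)\cap Y$. Let $\omega(S)$ and $\alpha(S)$ be the number of components and the independence number of $G[S]$. If $S\subseteq X$ is nonempty, then a feasible tree has at least $f(S)-(|S|-\omega(S))$ edges incident with $S$, and these edges form a forest on $S\cup\Gamma(S)$. So a feasible tree can exist only if
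\begin{equation}\label{eq:necessary}
|\Gamma(S)|\ \ge\ f(S)-2|S|+\omega(S)+1\qquad\text{for every nonempty } S\subseteq X.
\end{equation}

Frank and Gy\'arf\'as~\cite{FG}, and independently Kaneko and Yoshimoto~\cite{KY}, proved that~\eqref{eq:necessary} is also sufficient when $X$ is independent; see~\cite{BHHM} for a weighted version. Egawa and Ozeki~\cite{EO14} extended this to the case where $G[X]$ is a cograph, that is, has no induced path on four vertices. In general~\eqref{eq:necessary} is not sufficient. Nor should one expect a good characterization: if $|Y|=2$ and $f\equiv2$, then the feasible trees are the Hamiltonian paths between the two vertices of $Y$. It is therefore natural to ask how much~\eqref{eq:necessary} must be strengthened in order to become sufficient. One can change either side of the inequality:
\begin{enumerate}
\item on the left, one can count only the neighbors that carry no constraint, replacing $\Gamma(S)$ by $\Gamma_Y(S)$;
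\item on the right, one can replace $\omega(S)$ by $\alpha(S)$, or even by $|S|$.
\end{enumerate}
Neither change has any effect when $X$ is independent, so all the resulting conditions are tight in that case. Kaneko and Yoshimoto conjectured that the first change is already enough.

\begin{conjecture*}[Kaneko and Yoshimoto~\cite{KY}; see also~\cite{OY}]
If $|\Gamma_Y(S)|\ge f(S)-2|S|+\omega(S)+1$ for every nonempty $S\subseteq X$, then $G$ has a feasible spanning tree.
\end{conjecture*}

Ozeki and Yamashita~\cite{OY} proved the weaker statement in which $\omega(S)$ is replaced by $\alpha(S)$, and the theorem of~\cite{EO14} implies the conjecture when $G[X]$ is a cograph. In another direction, Egawa and Ozeki~\cite{EO15} showed that one may count all of $\Gamma(S)$ if $\omega(S)$ is replaced by $|S|$. Kir\'aly~\cite{Kiraly} later gave shorter proofs and polynomial-time algorithms for both theorems of Egawa and Ozeki. To our knowledge, the conjecture itself has remained open.

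\para{Contributions.}
Our main result (Theorem~\ref{thm:ky}) proves the conjecture under a weaker hypothesis: besides the vertices of $\Gamma_Y(S)$, we count one neighbor for each component of $G[X\setminus S]$ that is adjacent to $S$.

We derive it from a general statement (Theorem~\ref{thm:super}) on spanning trees $T$ that satisfy $\sum_{v\in S}d_T(v)\ge\gamma(S)$ for \emph{all} vertex sets $S$, where $\gamma$ is supermodular. The degrees in a spanning tree have a fixed sum, so this statement also applies to upper bounds. Our second result (Theorem~\ref{thm:upper}) shows that Hasanvand's condition~\cite{Hasanvand} remains sufficient when the bounds on single vertices are replaced by a submodular bound on vertex sets. For example, if the vertices of a $t$-tough graph are split arbitrarily into classes of size at most $t$, then there is a spanning tree of maximum degree at most three that branches at most once in each class. These constraints couple different vertices, unlike those of Zenklusen~\cite{Zenklusen}, who places a separate matroid on the edges at each vertex.

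Our third result (Theorem~\ref{thm:alpha}) shows that replacing $\omega(S)$ by $\alpha(S)$ in~\eqref{eq:necessary} is also enough on its own. This contains the theorems of both~\cite{OY} and~\cite{EO15}. Hence all five strengthenings of~\eqref{eq:necessary} described above are sufficient; see Table~\ref{tbl:results}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
 & $\mu(S)=|S|$ & $\mu(S)=\alpha(S)$ & $\mu(S)=\omega(S)$\\
\hline
$\nu(S)=|\Gamma_Y(S)|$ & yes~\cite{FG,KY} & yes~\cite{OY} & \textbf{yes} (Thm.~\ref{thm:ky})\\
$\nu(S)=|\Gamma(S)|$ & yes~\cite{EO15} & \textbf{yes} (Thm.~\ref{thm:alpha}) & no; yes if $G[X]$ is a cograph~\cite{EO14}
\end{tabular}
\caption{Each entry says whether a feasible tree must exist when $\nu(S)\ge f(S)-2|S|+\mu(S)+1$ for all nonempty $S\subseteq X$. The top right entry is the Kaneko--Yoshimoto conjecture. An example for the bottom right entry is given in Observation~\ref{obs:example}.}
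\label{tbl:results}
\end{table}

\para{Paper Organization.}
Section~\ref{sec:overview} explains the main ideas and states the theorems. Section~\ref{sec:prelims} fixes notation and recalls two standard facts. We prove the supermodular theorem in Section~\ref{sec:super}, and apply it to the conjecture in Section~\ref{sec:ky} and to upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:alpha} treats the condition with the independence number and does not depend on Sections~\ref{sec:super}--\ref{sec:upper}.

\section{Technical Overview}\label{sec:overview}

\subsection{Supermodular Degree Constraints}

\para{High-level Summary.}
We build a feasible tree in two stages. First we choose a \emph{maximal forest} $F$ of $G[X]$, that is, a spanning tree in each component. Then we supply the missing degrees with edges between $X$ and $Y$. The second stage is a matroid problem, and it succeeds if the degree sum $d_F(S)$ of every set $S$ is at least $\gamma(S)$, for a certain supermodular function $\gamma$. In that case we say that $F$ \emph{covers} $\gamma$.

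A single one of these constraints is easy to satisfy. Say that $F$ \emph{spans} $S$ if the components of $F[S]$ have the same vertex sets as those of $G[S]$. The hypothesis of the conjecture implies that $d_F(S)\ge\gamma(S)$ whenever $F$ spans $S$. However, in a graph with a cycle no forest spans all sets, so the difficulty is to satisfy all constraints at the same time.

\para{Moving One Unit at a Time.}
The usual arguments for upper bounds~\cite{Win,FR,ENV} add an edge and delete a suitable edge of the resulting cycle. Such an exchange may raise two degrees and lower two others. Under supermodular constraints, it can repair one violated set and create two new ones. We therefore use only exchanges in which the two edges share an endpoint, called the \emph{pivot}. These are the rotations of P\'osa~\cite{Posa}, applied to forests. A rotation moves just one unit of degree, so a forest that misses the constraints by one unit is turned into another such forest.

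\para{Shrinking a Closed Family.}
Consider a family of such forests that is closed under rotations with pivots in a set $A$, where $A$ contains all vertices at which the missing unit can be supplied. We take $A$ as small as possible. Uncrossing shows that $A$ is itself a violated set. The main step is to show that the forests span $A$. If they do not, then some edge $e$ common to all of them separates the two ends of an edge of $G[A]$. We make one side of $e$ as small as possible and keep only the forests with that side. The missing unit can no longer appear at a vertex of the other side that has a neighbor in $A$ across the cut, because a rotation would then shrink the chosen side further. Hence these vertices can be removed from $A$, which contradicts its minimality. This gives the following theorem.

\begin{restatable}{theorem}{thmsuper}\label{thm:super}
Let $G=(V,E)$ be a graph and let $\gamma\colon 2^V\to\mathbb{Z}$ be supermodular. Then at least one of the following holds:
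\begin{enumerate}
\item[(a)] some maximal forest of $G$ covers $\gamma$;
\item[(b)] some maximal forest $F$ of $G$ spans a set $A\subseteq V$ with $d_F(A)<\gamma(A)$.
\end{enumerate}
In particular, (a) holds if $\gamma(S)\le 2|S|-\omega(S)+\omega(V\setminus S)-\omega(V)$ for every $S\subseteq V$.
\end{restatable}

\subsection{Lower and Upper Bounds on Degrees}

For the second stage we contract the components of $G[X]$ and apply Rado's theorem. The term $\omega(V\setminus S)$ in Theorem~\ref{thm:super} is what allows us to go beyond the conjecture. For $S\subseteq X$, let $\beta(S)$ be the number of components of $G[X\setminus S]$ that contain a vertex of $\Gamma(S)$.

\begin{restatable}{theorem}{thmky}\label{thm:ky}
Let $G$ be a connected graph, $X\subseteq V(G)$, $Y=V(G)\setminus X$ and $f\colon X\to\{2,3,\dots\}$. If
\[
|\Gamma_Y(S)|+\beta(S)\ \ge\ f(S)-2|S|+\omega(S)+1
\]
for every nonempty $S\subseteq X$, then $G$ has a spanning tree $T$ with $d_T(x)\ge f(x)$ for all $x\in X$. In particular, the Kaneko--Yoshimoto conjecture holds.
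\end{restatable}

Passing to complements in Theorem~\ref{thm:super} turns supermodular lower bounds into submodular upper bounds.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
Let $G=(V,E)$ be a connected graph and let $h\colon2^V\to\mathbb{Z}$ be submodular. If
\[
\omega(V\setminus U)\ \le\ h(U)-2|U|+\omega(U)+1
\]
for every $U\subseteq V$, then $G$ has a spanning tree $T$ with $d_T(U)\le h(U)$ for every $U\subseteq V$.
\end{restatable}

When $h$ is a sum of positive vertex bounds, this is due to Hasanvand~\cite{Hasanvand}. In that case he also shows that the tree can be required to contain a given matching.

\subsection{Counting All Neighbors}

Our last theorem needs a different argument, since the neighbors counted by $\Gamma(S)$ may have requirements of their own. We use induction and split the instance along a set for which the condition holds with equality, as in the proof of Hall's theorem by Halmos and Vaughan~\cite{HV}. Kir\'aly~\cite{Kiraly} gave an inductive proof for the case $\mu(S)=|S|$. The obstacle in our case is that $\alpha$ need not be additive on adjacent sets. We avoid it by turning the neighbors of a finished set into \emph{ports}. These are vertices that are treated as already connected to each other, and whose remaining requirements are counted in full rather than through $\alpha$.

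\begin{restatable}{theorem}{thmalpha}\label{thm:alpha}
Let $G$ be a connected graph, $X\subseteq V(G)$ and $f\colon X\to\{2,3,\dots\}$. If
\[
|\Gamma(S)|\ \ge\ f(S)-2|S|+\alpha(S)+1
\]
for every nonempty $S\subseteq X$, then $G$ has a spanning tree $T$ with $d_T(x)\ge f(x)$ for all $x\in X$.
\end{restatable}

\section{Preliminaries}\label{sec:prelims}

All graphs are finite and simple, except that identifying vertices may create loops and parallel edges. We set $\omega(\emptyset)=\alpha(\emptyset)=0$. A function $x\colon V\to\mathbb{Z}$ is extended to sets by $x(S)=\sum_{v\in S}x(v)$, and $\unit_v$ denotes the function that is $1$ at $v$ and $0$ elsewhere. An inequality between set functions is meant to hold on every set. An edge is \emph{inside} $S$ if both its ends are in $S$, and it \emph{leaves} $S$ if exactly one is. We write $d_F(v)$ for the degree of $v$ in a subgraph or edge set $F$.

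A \emph{maximal forest} of $G$ is a spanning subgraph consisting of a spanning tree of each component of $G$. Thus the ends of any edge of $G$ are joined by a unique path in any maximal forest. Recall that a maximal forest $F$ \emph{covers} $\gamma$ if $d_F\ge\gamma$, and that it \emph{spans} $S$ if $F[S]$ is a maximal forest of $G[S]$. It \emph{violates} $S$ if $d_F(S)<\gamma(S)$.

\para{Supermodular Functions.}
A function $\gamma\colon2^V\to\mathbb{Z}$ is \emph{supermodular} if $\gamma(S)+\gamma(S')\le\gamma(S\cup S')+\gamma(S\cap S')$ for all $S,S'\subseteq V$, and \emph{submodular} if $-\gamma$ is supermodular. If $\gamma$ is supermodular and $x\colon V\to\mathbb{Z}$, then $\gamma-x$ is supermodular too. The following fact is immediate from the definition.

\begin{observation}\label{obs:lattice}
The sets on which a supermodular function attains its maximum are closed under union and intersection.
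\end{observation}

\para{Matroids.}
The rank function of a matroid is monotone and submodular. In the graphic matroid of a multigraph, the independent sets are the edge sets of forests. We use the following classical theorem.

\begin{theorem}[Rado~\cite{Rado}]\label{thm:rado}
Let $(E_i)_{i\in I}$ be a finite family of subsets of a matroid with rank function $\rk$. There are distinct elements $e_i\in E_i$ forming an independent set if and only if $\rk\big(\bigcup_{i\in J}E_i\big)\ge|J|$ for every $J\subseteq I$.
\end{theorem}

\section{Supermodular Degree Constraints}\label{sec:super}

This section proves the following theorem.

\thmsuper*

If $\gamma(\emptyset)>0$, then (b) holds with $A=\emptyset$. So we assume that $\gamma(\emptyset)\le0$ and that (a) fails, and we look for a pair $(F,A)$ as in (b).

\subsection{Near-Covers and Rotations}

We first reduce to the case where only one unit of degree is missing.

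\begin{definition}
For a maximal forest $F$, let $D(F)=\{v\in V: d_F+\unit_v\ge\gamma\}$. We call $F$ a \emph{near-cover} if $D(F)\neq\emptyset$.
\end{definition}

Choose $z\colon V\to\mathbb{Z}_{\ge0}$ with $z(V)$ minimum such that some maximal forest covers $\gamma-z$. Such a function exists because $\gamma(\emptyset)\le0$, and $z(u)>0$ for some vertex $u$ because (a) fails. The function $\gamma'=\gamma-z+\unit_u$ is supermodular and satisfies $\gamma'\le\gamma$. By the choice of $z$, no maximal forest covers $\gamma'$, but some maximal forest $F$ satisfies $d_F+\unit_u\ge\gamma'$. A pair that satisfies (b) for $\gamma'$ also satisfies (b) for $\gamma$. Replacing $\gamma$ by $\gamma'$, we may therefore assume from now on that
\begin{center}
\emph{no maximal forest covers $\gamma$, and a near-cover exists.}
\end{center}

\begin{lemma}\label{lem:D}
Let $F$ be a near-cover. Then $F$ violates $D(F)$, and $d_F(S)=\gamma(S)-1$ for every set $S$ that $F$ violates.
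\end{lemma}

\begin{proof}
The supermodular function $\gamma-d_F$ is at most $1$ because $F$ is a near-cover, and it attains the value $1$ because $F$ does not cover $\gamma$. So its maximizers are exactly the violated sets. A vertex lies in $D(F)$ if and only if it lies in every violated set. Hence $D(F)$ is violated by Observation~\ref{obs:lattice}.
\end{proof}

Next we define the operation that moves the missing unit.

\begin{definition}\label{def:rotation}
Let $F$ be a near-cover, let $b\in D(F)$, and let $ab$ be an edge of $G$ that is not in $F$. Let $c$ be the neighbor of $a$ on the $a$--$b$ path in $F$. The \emph{rotation $(a,b,c)$} turns $F$ into $F'=F+ab-ac$. The vertex $a$ is its \emph{pivot}.
\end{definition}

The edge $ac$ lies on the unique cycle of $F+ab$, so $F'$ is a maximal forest. The rotation raises the degree of $b$ by one, lowers the degree of $c$ by one, and changes no other degree. This gives the following.

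\begin{observation}\label{obs:rotation}
In Definition~\ref{def:rotation} we have $d_{F'}+\unit_c=d_F+\unit_b$. In particular, $F'$ is a near-cover and $c\in D(F')$.
\end{observation}

\subsection{Closed Pairs}

\begin{definition}
Let $\cF$ be a nonempty family of near-covers and let $A\subseteq V$. The pair $(\cF,A)$ is \emph{closed} if
\begin{enumerate}
\item[(C1)] $D(F)\subseteq A$ for every $F\in\cF$, and
\item[(C2)] every rotation of a forest in $\cF$ with pivot in $A$ produces a forest in $\cF$.
\end{enumerate}
\end{definition}

The family of all near-covers forms a closed pair with $V$. For the rest of this section, we fix a closed pair $(\cF,A)$ with $|A|$ minimum and, subject to this, with $|\cF|$ minimum. We also fix a forest $F_0\in\cF$. A rotation of a forest in $\cF$ with pivot in $A$ is called \emph{internal}.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
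\item[(i)] Every forest in $\cF$ is obtained from $F_0$ by a sequence of internal rotations.
\item[(ii)] $A=\bigcup_{F\in\cF}D(F)$.
\item[(iii)] Every internal rotation $(a,b,c)$ has $a,b,c\in A$. Hence an edge of $F_0$ that is not inside $A$ belongs to every forest in $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forests obtained from $F_0$ by sequences of internal rotations form a subfamily of $\cF$, and this subfamily forms a closed pair with $A$. So (i) follows from the minimality of $|\cF|$. The union in (ii) is a subset of $A$ and forms a closed pair with $\cF$, so (ii) follows from the minimality of $|A|$.

If an internal rotation $(a,b,c)$ turns $F$ into $F'$, then $b\in D(F)$ and $c\in D(F')$. Both forests are in $\cF$, so $b,c\in A$ by (C1). Thus the deleted edge $ac$ is inside $A$, and the rest of (iii) follows from (i).
\end{proof}

We will show that $(F_0,A)$ satisfies (b). The first half of this is an uncrossing argument.

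\begin{lemma}\label{lem:violated}
The forest $F_0$ violates $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), we can list $\cF$ as $F_0,F_1,\dots,F_m$ so that each $F_i$ with $i\ge1$ is obtained from an earlier forest by one internal rotation. Put $A_i=D(F_0)\cup\dots\cup D(F_i)$. Each of the rotations that produce $F_1,\dots,F_i$ moves one unit of degree between two vertices of $A_i$. Therefore
\begin{equation}\label{eq:constant}
d_{F_0}(A_i)=d_{F_1}(A_i)=\dots=d_{F_i}(A_i).
\end{equation}

We prove by induction on $i$ that this common value is $\gamma(A_i)-1$. For $i=0$ this is Lemma~\ref{lem:D}. Let $i\ge1$, and suppose that the rotation $(a,b,c)$ turns $F_j$ into $F_i$, where $j<i$. Put
\[
x=d_{F_j}+\unit_b=d_{F_i}+\unit_c,
\]
so that $x\ge\gamma$. Since $b\in D(F_j)\subseteq A_{i-1}$, the induction hypothesis gives $x(A_{i-1})=\gamma(A_{i-1})$. Since $c\in D(F_i)$, Lemma~\ref{lem:D} gives $x(D(F_i))=\gamma(D(F_i))$. So both sets maximize $\gamma-x$, and by Observation~\ref{obs:lattice} their union $A_i$ satisfies $x(A_i)=\gamma(A_i)$. As $c\in A_i$, we get $d_{F_i}(A_i)=\gamma(A_i)-1$, and~\eqref{eq:constant} completes the induction step.

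The lemma follows because $A_m=A$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{Shrinking One Side of an Edge}

It remains to show that $F_0$ spans $A$. We start by describing how a rotation changes the two sides of an edge shared by all forests in $\cF$.

\begin{lemma}\label{lem:side}
Let $e$ be an edge of $F_0$ that is not inside $A$, and let $r$ be an end of $e$. For $F\in\cF$, let $K(F)$ be the vertex set of the component of $F-e$ that contains $r$. Suppose that an internal rotation $(a,b,c)$ turns $F$ into $F'$.
\begin{enumerate}
\item[(i)] If $ab$ does not leave $K(F)$, then $K(F')=K(F)$.
\item[(ii)] If $ab$ leaves $K(F)$, then $ac$ leaves $K(F')$.
\item[(iii)] If $a\in K(F)$ and $b\notin K(F)$, then $K(F')\subsetneq K(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), the edge $e$ belongs to $F$ and $F'$ and differs from $ab$ and $ac$. Let $C$ be the unique cycle of $F+ab=F'+ac$. The edge $ab$ leaves $K(F)$ if and only if $e$ lies on $C$. Likewise, $ac$ leaves $K(F')$ if and only if $e$ lies on $C$. This proves (ii).

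If $e$ does not lie on $C$, then all vertices of $C$ are in one component of $F-e$. Exchanging two edges of $C$ then preserves the vertex sets of all components of $F-e$. This proves (i).

In (iii), the $a$--$b$ path in $F$ starts with $ac$, continues inside $K(F)$ to $r$, and then uses $e$. So deleting $ac$ splits the tree $F[K(F)]$ into a part containing $a$ and a part $K'$ containing $r$. The new edge $ab$ has no end in $K'$. Hence $K(F')=K'\subsetneq K(F)$.
\end{proof}

\begin{lemma}\label{lem:spans}
The forest $F_0$ spans $A$.
\end{lemma}

\begin{proof}
Suppose not. Then some edge $uv$ of $G[A]$ joins two different components of $F_0[A]$, so the $u$--$v$ path in $F_0$ contains an edge $e$ that is not inside $A$. Fix an end $r$ of $e$ and define $K(F)$ as in Lemma~\ref{lem:side}.

The edge $uv$ leaves $K(F_0)$. By Lemma~\ref{lem:side}(i) and (ii), internal rotations preserve the property that some edge of $G[A]$ leaves $K(F)$. By Lemma~\ref{lem:basic}(i), every $F\in\cF$ has this property.

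Let $K$ be a set of minimum size among the sets $K(F)$ with $F\in\cF$, and define
\begin{align*}
\cF'&=\{F\in\cF: K(F)=K\},\\
N&=\{b\in A\setminus K: b\text{ has a neighbor in $G$ that lies in }A\cap K\},\\
A'&=A\setminus N.
\end{align*}
The family $\cF'$ is nonempty. Some edge of $G[A]$ leaves $K$, so $N\ne\emptyset$ and $|A'|<|A|$. By the definition of $N$, no edge of $G[A']$ leaves $K$. We show that $(\cF',A')$ is closed, which contradicts the minimality of $|A|$.

For (C1), let $F\in\cF'$. We know that $D(F)\subseteq A$, so suppose that some $b\in D(F)$ lies in $N$. Let $a\in A\cap K$ be a neighbor of $b$. The only edge of $F$ that leaves $K$ is $e$, and $e$ is not inside $A$. Hence $ab$ is not in $F$, and there is an internal rotation $(a,b,c)$ of $F$. It produces a forest $F'\in\cF$ with $K(F')\subsetneq K$ by Lemma~\ref{lem:side}(iii). This contradicts the choice of $K$. Thus $D(F)\subseteq A'$.

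For (C2), suppose that a rotation $(a,b,c)$ with $a\in A'$ turns $F\in\cF'$ into $F'$. This rotation is internal, so $F'\in\cF$. We have just shown that $b\in D(F)\subseteq A'$. So $ab$ is an edge of $G[A']$ and does not leave $K$. Lemma~\ref{lem:side}(i) gives $K(F')=K$, that is, $F'\in\cF'$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
If (a) fails, then (b) holds by the reductions above and Lemmas~\ref{lem:violated} and~\ref{lem:spans}.

For the last assertion, let $F$ be any maximal forest that spans a set $S$. It has $|V|-\omega(V)$ edges. Exactly $|S|-\omega(S)$ of them are inside $S$, and at most $|V\setminus S|-\omega(V\setminus S)$ of them are inside $V\setminus S$. Hence
\[
d_F(S)=|E(F)|+|E(F[S])|-|E(F[V\setminus S])|\ \ge\ 2|S|-\omega(S)+\omega(V\setminus S)-\omega(V).
\]
If $\gamma(S)$ is at most the right-hand side for every $S$, then (b) is impossible, and so (a) holds.
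\end{proof}

\section{The Kaneko--Yoshimoto Conjecture}\label{sec:ky}

We now prove our main result.

\thmky*

Let $H=G[X]$, and let $G^*$ be the multigraph obtained from $G$ by contracting each component of $H$ to a single vertex. For $S\subseteq X$, let $E_S$ be the set of edges between $S$ and $Y$, and let $\rho(S)$ be the rank of $E_S$ in the graphic matroid of $G^*$. We have $E_{S\cup S'}=E_S\cup E_{S'}$ and $E_{S\cap S'}=E_S\cap E_{S'}$, so $\rho$ is monotone and submodular. Therefore
\[
\gamma(S)=f(S)-\rho(S)
\]
is a supermodular function on the subsets of $X$. The next lemma says that it suffices to cover $\gamma$.

\begin{lemma}\label{lem:extend}
Every maximal forest $F$ of $H$ that covers $\gamma$ is contained in a feasible spanning tree of $G$.
\end{lemma}

\begin{proof}
For $x\in X$ put $k(x)=\max\{0,f(x)-d_F(x)\}$. Let $S\subseteq X$, and let $S^+=\{x\in S:k(x)>0\}$. Then
\[
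k(S)=f(S^+)-d_F(S^+)\le\rho(S^+)\le\rho(S).
\]
So Theorem~\ref{thm:rado} applies to the family that contains $k(x)$ copies of $E_{\{x\}}$ for each $x\in X$. It yields an edge set $R\subseteq E_X$ that is acyclic in $G^*$ and has exactly $k(x)$ edges at each $x\in X$. The components of $F$ are trees whose vertex sets are the sets contracted in $G^*$. Hence $E(F)\cup R$ is acyclic in $G$, and it has at least $f(x)$ edges at each $x\in X$. Since $G$ is connected, it extends to a spanning tree.
\end{proof}

Next we check that $\gamma$ satisfies the numerical condition of Theorem~\ref{thm:super} in the graph $H$.

\begin{lemma}\label{lem:bound}
Under the hypothesis of Theorem~\ref{thm:ky}, every $S\subseteq X$ satisfies
\[
\gamma(S)\le2|S|-\omega(S)+\omega(X\setminus S)-\omega(X).
\]
\end{lemma}

\begin{proof}
Each component of $H$ is a vertex of $G^*$. Let $Q_1,\dots,Q_m$ be those components of the multigraph $(V(G^*),E_S)$ that contain a component of $H$ meeting $S$. All other components of this multigraph are isolated vertices. Suppose that $Q_i$ contains $c_i$ components of $H$, and let $S_i$ be the set of vertices of $S$ that lie in them. Each of these $c_i$ components meets $S_i$, and the nonempty sets $S_1,\dots,S_m$ partition $S$.

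The remaining vertices of $Q_i$ are those of $\Gamma_Y(S_i)$, so
\[
\rho(S)=\sum_{i=1}^m\big(c_i+|\Gamma_Y(S_i)|-1\big).
\]
No component of $H$ meets two of the sets $S_i$. Moreover, deleting $S_i$ from the $c_i$ components of $H$ that meet it leaves exactly $\beta(S_i)$ components. Therefore
\[
\omega(S)=\sum_{i=1}^m\omega(S_i)\qquad\text{and}\qquad\omega(X\setminus S)-\omega(X)=\sum_{i=1}^m\big(\beta(S_i)-c_i\big).
\]
Applying the hypothesis to each $S_i$, we obtain
\begin{align*}
\gamma(S)&=\sum_{i=1}^m\big(f(S_i)-|\Gamma_Y(S_i)|+1-c_i\big)\\
&\le\sum_{i=1}^m\big(2|S_i|-\omega(S_i)+\beta(S_i)-c_i\big)=2|S|-\omega(S)+\omega(X\setminus S)-\omega(X).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ky}]
By Lemma~\ref{lem:bound} and Theorem~\ref{thm:super}, some maximal forest of $H$ covers $\gamma$. By Lemma~\ref{lem:extend}, it extends to a feasible spanning tree of $G$. The conjecture follows because $\beta(S)\ge0$.
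\end{proof}

\section{Upper Bounds on Degrees}\label{sec:upper}

In this section we derive the version of Theorem~\ref{thm:super} for upper bounds and apply it to tough graphs.

\thmupper*

\begin{proof}
Let $n=|V|$ and put $\gamma(S)=2n-2-h(V\setminus S)$. This function is supermodular. The hypothesis for $U=V\setminus S$ is equivalent to $\gamma(S)\le2|S|-\omega(S)+\omega(V\setminus S)-1$. By Theorem~\ref{thm:super}, some spanning tree $T$ covers $\gamma$. For every $U\subseteq V$ we then have $d_T(U)=2n-2-d_T(V\setminus U)\le h(U)$.
\end{proof}

A graph is \emph{$t$-tough} if $\omega(V\setminus U)\le\max\{1,|U|/t\}$ for all $U\subseteq V$. By Win's theorem~\cite{Win}, every $1$-tough graph has a spanning tree of maximum degree at most three. With larger toughness we can also control where this tree branches.

\begin{corollary}\label{cor:tough}
Let $t$ be a positive integer, let $G=(V,E)$ be $t$-tough, and let $M$ be a matroid on $V$ in which $V$ is a union of $t$ independent sets. Then $G$ has a spanning tree of maximum degree at most three whose vertices of degree three form an independent set of $M$.
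\end{corollary}

\begin{proof}
The rank function of $M$ satisfies $\rk(U)\ge|U|/t$. So the submodular function $h(U)=2|U|+\rk(U)$ satisfies the hypothesis of Theorem~\ref{thm:upper}. In the resulting tree, each vertex $v$ has degree at most $h(\{v\})\le3$. The set $B$ of vertices of degree three satisfies $3|B|\le2|B|+\rk(B)$, so it is independent in $M$.
\end{proof}

The example in the introduction is the case where $M$ is a partition matroid.

\section{Counting All Neighbors}\label{sec:alpha}

Our last goal is the following theorem.

\thmalpha*

\subsection{Instances with Ports}

We prove a more general statement that is suited to induction. For $P\subseteq V(G)$, let $G/P$ be the multigraph obtained by identifying all vertices of $P$, with $G/\emptyset=G$. Edges inside $P$ become loops, which count as cycles.

\begin{definition}
An \emph{instance} is a tuple $(G,P,X,f)$, where $G$ is a graph that need not be connected, $P$ and $X$ are disjoint vertex sets, and $f\colon P\cup X\to\mathbb{Z}_{\ge0}$ satisfies $f(x)\ge2$ for all $x\in X$. The vertices of $P$ are called \emph{ports}. We put $W=\{v\in P\cup X:f(v)>0\}$ and call $f(W)$ the \emph{size} of the instance. A \emph{solution} is an edge set $F$ that is acyclic in $G/P$ and satisfies $d_F(v)\ge f(v)$ for all $v\in W$.
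\end{definition}

\begin{definition}
The \emph{weight} and the \emph{surplus} of a set $S\subseteq W$ are
\[
w(S)=f(S)-2|S\cap X|+\alpha(S\cap X)\qquad\text{and}\qquad s(S)=|\Gamma(S)\setminus P|-w(S).
\]
The set $S$ is \emph{attached} if $S\cup\Gamma(S)$ contains a port. The instance is \emph{admissible} if $s(S)\ge0$ for every attached $S\subseteq W$, and $s(S)\ge1$ for every other nonempty $S\subseteq W$. An attached set $S\subsetneq W$ with $s(S)=0$ is called a \emph{splitting set}.
\end{definition}

When a second instance is denoted with primes, we write $W'$, $w'$ and $s'$ for the corresponding objects. The next lemma handles instances that have a splitting set.

\begin{lemma}\label{lem:split}
Let $(G,P,X,f)$ be an admissible instance with a splitting set $S$. If all admissible instances of smaller size have solutions, then so does $(G,P,X,f)$.
\end{lemma}

\begin{proof}
We first satisfy the requirements on $S$. Delete all edges that have no end in $S$, replace $X$ by $X\cap S$, and set $f$ to zero on $P\setminus S$. This changes neither the surplus of a subset of $S$ nor whether it is attached. So the resulting instance is admissible, and its size is $f(S)<f(W)$. Let $F_1$ be a solution of it. We may assume that every vertex of $\Gamma(S)\setminus P$ is incident with $F_1$, since otherwise we can add an edge from that vertex to $S$ without creating a cycle in $G/P$.

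For the remaining requirements, put $P'=P\cup S\cup\Gamma(S)$ and $X'=X\setminus P'$. For $v\in P'\cup X'$ let
\[
f'(v)=\begin{cases}
f(v)&\text{if } v\in(P\setminus S)\cup X',\\
f(v)-1&\text{if } v\in\Gamma(S)\cap X,\\
0&\text{otherwise.}
\end{cases}
\]
The instance $(G,P',X',f')$ has $W'=W\setminus S$, and its size is smaller than $f(W)$. We check that it is admissible. Let $S'\subseteq W'$ be nonempty, and let $Z=S'\cap\Gamma(S)\cap X$. Then $Z\subseteq\Gamma(S)\setminus P$ and
\[
\Gamma(S\cup S')\setminus P\ \subseteq\ \big(\Gamma(S)\setminus(P\cup Z)\big)\cup\big(\Gamma(S')\setminus P'\big).
\]
We also have $f(S')=f'(S')+|Z|$ and $|S'\cap X|=|S'\cap X'|+|Z|$. There is no edge between $S$ and $X'$, so $\alpha((S\cup S')\cap X)\ge\alpha(S\cap X)+\alpha(S'\cap X')$. These three facts give
\[
w(S\cup S')\ge w(S)+w'(S')-|Z|.
\]
The set $S\cup S'$ is attached in the original instance. Combining the last two displays, we get
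\[
0\le s(S\cup S')\le s(S)+s'(S')=s'(S').
\]
If $S'$ is not attached in the new instance, then it is not attached in the original one, and $s'(S')=s(S')\ge1$. So the new instance is admissible and has a solution $F_2$.

All edges of $F_1$ are inside $P'$, and no edge of $F_2$ is. Since $F_1$ is acyclic in $G/P$ and $F_2$ is acyclic in $G/P'$, their union is acyclic in $G/P$. It satisfies all requirements, because each vertex of $\Gamma(S)\cap X$ has at least one edge in $F_1$.
\end{proof}

\subsection{The Induction}

When there is no splitting set, the surplus lets us commit to a single edge.

\begin{lemma}\label{lem:ports}
Every admissible instance $(G,P,X,f)$ has a solution.
\end{lemma}

\begin{proof}
We use induction on the size. If $W=\emptyset$, then the empty set is a solution. Otherwise we distinguish two cases.

\smallskip\noindent\textbf{Case 1.} \emph{Some port $p$ has $f(p)>0$.}
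By Lemma~\ref{lem:split}, we may assume that there is no splitting set. Then $s(S)\ge1$ for every nonempty $S\subsetneq W$. Since $s(\{p\})\ge0$, the port $p$ has a neighbor $v\notin P$. Put $P'=P\cup\{v\}$ and $X'=X\setminus\{v\}$. Let $f'(p)=f(p)-1$, let $f'(v)=f(v)-1$ if $v\in X$ and $f'(v)=0$ otherwise, and let $f'$ agree with $f$ elsewhere. The new instance $(G,P',X',f')$ is smaller, and $W'\subseteq W$.

Let $S\subseteq W'$ be nonempty. If $S$ is not attached in the new instance, then it is not attached in the original one, and $s'(S)=s(S)\ge1$. In general, making $v$ a port lowers the surplus of $S$ by at most one. Indeed, if $v\notin S$, then at most one neighbor is lost. If $v\in S$, then no neighbor is lost, while $f(S)$ and $|S\cap X|$ each drop by one and $\alpha(S\cap X)$ does not grow. Now if $p\in S$, then lowering $f(p)$ raises the surplus by one, so $s'(S)\ge s(S)\ge0$. If $p\notin S$, then $S\ne W$, so $s'(S)\ge s(S)-1\ge0$.

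Hence the new instance is admissible and has a solution $F$. Contracting the edge $pv$ in $G/P$ identifies all of $P'$, so $F+pv$ is a solution of the original instance.

\smallskip\noindent\textbf{Case 2.} \emph{$W=X$.}
If $P\neq\emptyset$, replace $G$ by the simple graph underlying $G/P$, and regard the identified vertex as an ordinary vertex outside $X$. This raises the surplus of each attached set by one and leaves the others unchanged. A solution of the new instance gives a solution of the old one. So we may assume that $P=\emptyset$ and that $s(S)\ge1$ for every nonempty $S\subseteq X$.

Suppose that some $S\subsetneq X$ with $s(S)=1$ has a neighbor $y\notin X$. Make $y$ the only port, with $f(y)=0$. The resulting instance is admissible, it has the same size and the same solutions, and $S$ is a splitting set in it. So we are done by Lemma~\ref{lem:split}.

We may therefore assume that $s(S)\ge2$ for every $S\subsetneq X$ with a neighbor outside $X$. Since $|\Gamma(X)|>w(X)\ge1$, there is an edge $xy$ with $x\in X$ and $y\notin X$. Delete $y$ from $G$. If $f(x)\ge3$, lower $f(x)$ by one, and if $f(x)=2$, remove $x$ from $X$. Every nonempty proper subset of the original set $X$ that is still constrained keeps a surplus of at least one. The set $X$ itself is still constrained only if $f(x)\ge3$, and then its surplus is unchanged. So the new instance is admissible and smaller, and it has a solution $F$.

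The set $F+xy$ is acyclic. It solves the original instance unless $f(x)=2$ and $d_F(x)=0$. In that case the component of $x$ in $F+xy$ is the single edge $xy$. As $s(\{x\})\ge1$ in the original instance, $x$ has a neighbor $y'\ne y$, and $F+xy+xy'$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
The hypothesis says that $(G,\emptyset,X,f)$ is admissible. By Lemma~\ref{lem:ports}, there is a forest with at least $f(x)$ edges at each $x\in X$. Since $G$ is connected, this forest extends to a spanning tree.
\end{proof}

For completeness, we justify the negative entry of Table~\ref{tbl:results}. The example shows that $\alpha$ cannot be replaced by $\omega$ in Theorem~\ref{thm:alpha}, and that $\beta(S)$ cannot be replaced by $|\Gamma(S)\cap X|$ in Theorem~\ref{thm:ky}.

\begin{observation}\label{obs:example}
Condition~\eqref{eq:necessary} does not imply that a feasible tree exists.
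\end{observation}

\begin{proof}
Let $G[X]$ be the path $abcd$ and let $f\equiv2$. Add a vertex $y$ adjacent to $a$ and $d$, and a vertex $z$ adjacent to $b$ and $c$. Condition~\eqref{eq:necessary} reads $|\Gamma(S)|\ge\omega(S)+1$. It holds for connected $S$ because $G$ is $2$-connected. The other nonempty subsets of $X$ are $\{a,c\}$, $\{b,d\}$, $\{a,d\}$, $\{a,b,d\}$ and $\{a,c,d\}$. Each has two components and at least three neighbors.

A feasible tree contains both edges at $a$ and both edges at $d$, and hence the path $baydc$. So it avoids $bc$ and must contain $bz$ and $cz$, which closes a cycle.
\end{proof}

\section{Concluding Remarks}

Our results settle the conjecture of Kaneko and Yoshimoto, and they show that it has a common generalization with the toughness conditions for trees of bounded degree. The main question left open is algorithmic. The proof of Theorem~\ref{thm:super} minimizes over families of forests that may be exponentially large, and it gives no polynomial bound on the number of rotations. Can the trees of Theorems~\ref{thm:ky} and~\ref{thm:upper} be found in polynomial time, as is the case for the theorems of Egawa and Ozeki~\cite{Kiraly}?

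It would also be interesting to know whether Theorem~\ref{thm:super} has an analogue for out-degrees in branchings of digraphs. The proof of Lemma~\ref{lem:spans} uses the fact that an edge across the cut can be rotated from either end, so it does not carry over directly. Finally, we do not know whether the tree in Theorem~\ref{thm:upper} can always be chosen to contain a given matching, as it can when the bounds are placed on single vertices~\cite{Hasanvand}.

\end{document}
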